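# Weakly repelling steps and the disordered flat phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** The disordered flat (DOF) phase of an unreconstructed surface is established in the hard-core boson model of interacting steps. Earlier evidence for this phase without attraction between opposite steps came from small-size diagonalization. We prove that an arbitrarily weak nearest-neighbor repulsion of like steps suffices, provided the amplitudes for terrace creation and step crossing are small. The transfer operator then has a gap, height fluctuations are bounded, the steps have long-range up-down order, and the flatness and Néel order parameters vanish. As the two amplitudes tend to zero, the preroughening point tends to the point where the free energy of one step vanishes, whatever the strength of the repulsion. The string correlation and the terrace width distribution are obtained in closed form in this limit, with error bounds. The proof is a convergent expansion in defect lines around a weakly gapped Fermi sea.

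## I. INTRODUCTION

Rommelse and den Nijs predicted that a crystal surface can lose its flat order before it becomes rough [1]. In the intermediate DOF phase steps are abundant and have no positional order, yet they alternate up and down over arbitrarily long distances. For a strongly anisotropic surface the problem becomes a quantum spin-1 chain, and the DOF phase becomes the Haldane phase.

Laio, Santoro and Tosatti formulated the problem in terms of two species of hard-core bosons, with independent couplings for kinks, terraces, crossings and step-step interactions [2]. Using bosonization and finite-size data, they found that repulsion of like steps stabilizes the DOF phase and that attraction of opposite steps is not needed. Where they allowed steps to cross, they gave crossings and terraces the same amplitude as kinks. Preroughening then required a repulsion comparable to the step energy, or about ten times larger if the attraction was weak.

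Rigorous results concern other couplings. The valence-bond state [3] and its anisotropic relatives [4] require a negative crossing amplitude, which is not a Boltzmann weight. The gap of the Heisenberg chain has recently been proved with computer assistance [5], and the method, which rests on reflection positivity, has been extended to some values of the single-ion anisotropy [6]. In these chains opposite steps attract as strongly as like steps repel. We know of no proof of a DOF phase for this model with nonnegative weights and no attraction.

The physical idea we use is known. Gómez-Santos observed that strictly alternating steps behave as spinless fermions with pairing, and used this as an approximation [7]. Batista and Ortiz added a weak pair term to the $t$-$J_z$ chain. They argued that violations of alternation cost a finite energy and so enter only at second order, while the gap opens at first order [8].

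That argument does not control the long-distance behavior. For pair amplitude $g$, violations have density $g^2$ and the correlation area is $g^{-2}$, so each correlation area contains of order one violation. Stability theorems for free fermions [9] do not apply, since the neglected term is as large as the gap and leads out of the fermionic Hilbert space.

Our approach is to represent the violations exactly as defect lines in the fermion gas. We prove a local lower bound on their energy that survives the interpolations of a fermionic tree expansion. The resulting expansion parameter is $g\ln(1/g)$. Our goals are (a) to prove that like-step repulsion alone produces a DOF phase, (b) to show that no minimum ratio of repulsion to step energy is needed, and (c) to compute step correlations.

Section II defines the model and states the results. Section III gives the mapping to fermions, Sec. IV two energy estimates, and Sec. V the expansion. The phase diagram is derived in Sec. VI and the step correlations in Sec. VII. Section VIII contains the conclusions.

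## II. THE MODEL AND ITS ORDER PARAMETERS

We take the Hamiltonian of Ref. [2] on a ring of even length $L$, with
$$t^\parallel=1,\qquad t_1^\perp=g,\qquad V_1^\parallel=V,\qquad V_1^\perp=0,\qquad V_0^\perp=\infty,$$
and no interactions of longer range. Each site has $S_x=0$ (no step) or $S_x=\pm1$ (up or down step). Put $n_x=S_x^2$ and $N=\sum_x n_x$. Then
$$H=-\mu N+\sum_x\sum_{\sigma=\pm}\Big[V|\sigma\sigma\rangle\langle\sigma\sigma|-t_{ex}|\bar\sigma\sigma\rangle\langle\sigma\bar\sigma|-\big(|0\sigma\rangle\langle\sigma0|+g|\sigma\bar\sigma\rangle\langle00|+{\rm H.c.}\big)\Big]_{x,x+1},\tag{1}$$
where $\bar\sigma=-\sigma$. Imaginary time runs along the steps, and ground-state averages are thermal averages of the surface. A positive step energy means $\mu<0$.

With $h_r-h_0=\sum_{x=1}^rS_x$, the height correlation, string correlation, flatness and staggered magnetization are [1,2]
$$G_h(r)=\langle(h_r-h_0)^2\rangle,\qquad G_s(r)=-\big\langle S_0\,e^{i\pi\sum_{x=1}^{r-1}S_x}S_r\big\rangle,$$
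$${\cal F}_L=\frac1L\sum_{r=1}^L\langle(-1)^{h_r-h_0}\rangle,\qquad {\cal N}_L=\frac1L\sum_{r=1}^L(-1)^r\langle S_0S_r\rangle .$$
The DOF phase has bounded $G_h$, nondecaying $G_s$, and ${\cal F}_L,{\cal N}_L\to0$. In the ordered flat phase ${\cal F}_L$ stays positive. We write
$$\rho=\pi^{-1}\arccos(-\mu/2),\qquad \epsilon_g=g\ln(1/g).$$

**Theorem 1 (DOF phase).** *Let $V>0$ and $0<\delta,\eta<1$. There are $g_0,C,c'>0$ such that the following hold for $|\mu|\le2-\delta$, $0<g\le g_0$, $0\le t_{ex}\le g$ and all sufficiently large $L$.*

*(a) $H$ has a unique ground state, with a gap of at least $(1-\eta)\,g\sqrt{4-\mu^2}$.*

*(b) $|{\cal F}_L|+|{\cal N}_L|\le C/(gL)$.*

*(c) ${\rm Prob}(|h_r-h_0|\ge j)\le Cg^2e^{-c'j}$ for all $r$ and all $j\ge2$. In particular $G_h(r)\le1+Cg^2$.*

*(d) For $1\le r\le L/2$,*
$$\Big|G_s(r)-\rho^2+\frac{\sin^2\pi\rho r}{\pi^2r^2}\Big|\le C\epsilon_g .$$

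**Theorem 2 (flat phase).** *Let $V\ge0$, $\mu\le-2-\delta$ and $0\le t_{ex}\le g$. For $g>0$ small enough, depending only on $\delta$, one has ${\cal F}_L\ge1-Cg^2$.*

Below, $C$ denotes constants that may depend on $V,\delta,\eta$ but not on $g$, $L$ or the length $\beta$ of the sample along the steps. Constants $C_0$ are absolute. Constants $C_L$ may depend on everything except $\beta$.

## III. MAPPING TO FERMIONS WITH DEFECT LINES

### A. Marked steps

Expanding $e^{-\beta H}$ in its off-diagonal terms gives a sum over histories in the time interval $[-\beta/2,\beta/2]$.

Call a step *marked* if it has the same sign as the preceding step on the ring. The marked configuration $m\in\{0,\circ,\bullet\}^L$ determines $S$ up to the inversion $S\to-S$. The repulsion equals $V$ for each marked step whose left neighboring site is occupied.

Let $u,v$ be steps on sites $x,x+1$, with $v$ unmarked, and let $q$ be the next step after $v$. Reversing the signs of $u$ and $v$ toggles the marks of $u$ and $q$. We call this a *flip*. If $q=u$, the two toggles cancel. The moves of (1) are:

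- a hop, in which a step keeps its mark (amplitude 1);
- a regular pair event, which creates or annihilates two adjacent unmarked steps (amplitude $g$);
- an irregular pair event, which is a regular creation followed at once by a flip, or a flip with $q\ne u$ followed at once by a regular annihilation (amplitude $g$);
- a flip alone (amplitude $t_{ex}$).

The *defect lines* $\Gamma$ consist of the world lines of marked steps and, at each flip, the horizontal segment from $u$ rightwards to $q$.

If $s_j$ are the signs of consecutive steps, then $(s_{j-1}+s_j)/2$ equals $s_j$ for a marked step and zero otherwise. A flip preserves the sum of this quantity over $u$ and $q$. Hence *the total sign of the marked steps in each connected component of $\Gamma$ is conserved*.

To recover the overall sign, let $s$ be the sign of the last step in $\{1,\dots,L\}$. The list of moves shows that $s$ acquires a factor $-1$ at each hop or pair event on the closing bond $(L,1)$. It acquires a further factor $-1$ whenever $\Gamma$ crosses that bond, and is otherwise constant. We use this rule to define $s$ when the ring becomes empty, and take $s=1$ if it starts empty. Of the two possible creations on an empty ring, the regular one gives $v$ the sign $s$.

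For $a,b=\pm1$, let $Z_{ab}(m',m)$ be the sum over marked histories from $m$ to $m'$ with two extra signs: $a(-1)^N$ for each hop or pair event on the closing bond, and $b$ for each crossing of that bond by $\Gamma$. This definition makes sense for arbitrary $m,m'$.

Let $H^\theta$, $\theta=\pm1$, be $H$ with the hop and pair terms on the closing bond multiplied by $\theta$. The rule for $s$ gives
$$\langle S'|e^{-\beta H^\theta}|S\rangle+b\langle-S'|e^{-\beta H^\theta}|S\rangle=f'(S')f(S)\,Z_{ab}(m',m),\qquad a=\theta b(-1)^N,\tag{2}$$
where $f,f'\in\{0,\pm1,2\}$ do not depend on $\beta$.

### B. The reference chain

Histories without defects, including their signs, are generated by the fermion chain [10]
$$H_F=-\sum_x\big(c_x^\dagger c_{x+1}+g\,c_x^\dagger c_{x+1}^\dagger+{\rm H.c.}\big)-\mu N,\qquad c_{L+1}=-a\,c_1 .$$
With $\xi(k)=-2\cos k-\mu$, its quasiparticle energy and the minimum of that energy are
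$$\varepsilon(k)=\sqrt{\xi(k)^2+4g^2\sin^2k},\qquad \Delta=g\sqrt{4-\mu^2/(1-g^2)} .$$
Denote its ground state by $\Omega_a$ and the ground energy by $E_F^a$.

The state $\Omega_+$ has even $N$ and nonnegative amplitudes. The state $\Omega_-$ has *odd* $N$, because the unpaired mode $k=0$ is filled and $k=\pi$ is empty.

We write $Z_{ab}$ for the partition function with the unmarked state $\Omega_a$ at both ends. The weights in $Z_{++}$ are positive. By the Perron–Frobenius theorem, its time-zero averages converge as $\beta\to\infty$ to ground-state averages of (1) in the sector $\sum S_x=0$.

On the infinite chain, every contraction ${\cal C}(x,t)$ of two fields $c,c^\dagger$ obeys
$$|{\cal C}(x,t)|\le\frac{C}{1+|t|}\,e^{-\alpha\Delta|x|-(1-\eta/4)\Delta|t|}\tag{3}$$
for some $\alpha=\alpha(\eta)>0$.

To prove this, note that ${\cal C}$ is the Fourier transform of $e^{-|t|\varepsilon}$ times a linear combination of $1$ and $F(\pm k)/\varepsilon$, where $F=\xi+2ig\sin k$. We have $\varepsilon^2=F(k)F(-k)$, and $|F|=\varepsilon\ge\Delta$ on the real axis. An imaginary shift of $k$ by at most $\alpha\Delta$ therefore changes $F$ and $\varepsilon$ by factors $1+O(\alpha)$. For small $\alpha$, the shifted line has
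$${\rm Re}\,\varepsilon\ge(1-\eta/4)\Delta+\tfrac{\eta}{8}|\xi({\rm Re}\,k)|.$$
The zeros of $\xi$ are simple, so integration over $k$ gives (3). On the ring the contraction is the image sum $\sum_j(-a)^j{\cal C}(x+jL,t)$.

## IV. LOW-ENERGY ESTIMATES

### A. The cost of a marked step

For a weight function $0\le\chi_x\le1$, let $H_\chi$ be the number-conserving hard-core boson Hamiltonian with hopping $\chi_x\chi_{x+1}$ and chemical potential $\mu\chi_x^2$. Let $E_\chi$ be its lowest eigenvalue over all particle numbers. It also acts on marked configurations, and we write $H_\chi^V$ when the repulsion is included.

Let $\Pi_I$ be the projector onto states in which the interval $I$ is empty. The ground energy of an isolated interval of $j$ sites with $\chi=1$ is $-W_j$, where
$$W_j=\sum_{p=1}^j\Big(\mu+2\cos\frac{\pi p}{j+1}\Big)_+\longrightarrow\infty .$$
For any family of disjoint intervals on which $\chi=1$, including the empty family,
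$$H_\chi-E_\chi\ge\sum_I(W_{|I|}\Pi_I-2).\tag{4}$$

Indeed, cutting the two end bonds of each interval changes the Hamiltonian by at most 2 per interval in norm. The cut Hamiltonian has ground energy at least $E_\chi$, because the removed bonds have zero expectation in a product of number eigenstates. An empty interval lies $W_{|I|}$ above its own ground energy. This proves (4) without marks. It extends to marked steps, even with labeled marks, because replacing $\phi(m)$ by $(\sum_{m\mapsto n}|\phi(m)|^2)^{1/2}$ does not raise the energy.

The next lemma is a quantitative, local version of the spin gap discussed in Ref. [8].

**Lemma 1.** *There are $w$ and $c>0$, depending only on $V$ and $\delta$, with the following property. If $\chi=1$ within distance $w$ of a set $J$, then $H^V_\chi\ge E_\chi+ck$ as a quadratic form on states with $k$ marks, all in $J$.*

*Proof.* Choose $w$ with $W_w\ge10$. Label the marks and let them move over the whole ring. If mark $i$ is in $J$, let $d_i$ be its distance from the preceding step. Otherwise put $d_i=1$. It suffices to bound the ground energy $E'=E_\chi+ke$ of
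$$H'=H_\chi+V\sum_i{\bf 1}(d_i=1).$$
We may assume $e\le1$. Let $\phi\ge0$ be a normalized ground state, and let $p_d$ be the probability of $d_i=d$, averaged over $i$. Since $H_\chi\ge E_\chi$, we have $p_1\le e/V$.

*Large distances.* The hops of marked steps have norm at most $2k$. Remove them, so that the marks have fixed positions. Apply (4) to the intervals of $w$ sites immediately to the left of the marks in $J$, keeping only intervals that contain no mark. These are disjoint. We obtain $e\ge W_w\sum_{d>w}p_d-4$, and so $\sum_{d\le w}p_d\ge1/2$.

*Small distances.* Fix $i$ and $2\le d\le w$. Let $A$ move the step preceding mark $i$ one site to the right if $d_i=d$, and vanish otherwise. Write $\phi_d={\bf 1}(d_i=d)\phi$. The off-diagonal entries of $H'$ are nonpositive, so the eigenvalue equation gives
$$(H'-E')\phi_{d-1}\ge A\phi$$
pointwise on $\{d_i=d-1\}$. Therefore
$$\|\phi_d\|^2=\|A\phi\|^2\le\langle A\phi,(H'-E')\phi_{d-1}\rangle=\langle[H',A]\phi,\phi_{d-1}\rangle .$$
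Resolve $A$ according to the position $x$ of mark $i$. Each resulting commutator has norm at most $C(w,V)$, and connects only states in which that mark is within distance 1 of $x$. Hence $\|[H',A]\|\le C$. Averaging over $i$ gives $p_d\le C\sqrt{p_{d-1}}$.

Iterating this from $p_1\le e/V$ contradicts $\sum_{d\le w}p_d\ge1/2$ unless $e\ge c(V,\delta)>0$. ∎

### B. Localization in the presence of replicas

In the tree expansion, different defects couple to different linear combinations of $n$ copies $c_1,\dots,c_n$ of the fermion field. Put
$$\hat H=\sum_{p=1}^n\big(H_F(c_p)-E_F^a\big).$$
For real unit vectors $u_i$, not necessarily orthogonal, put $c^{(i)}=\sum_pu_{ip}c_p$. The next bound uses the IMS localization formula [11].

**Lemma 2.** *Let $\chi_i=\sin\vartheta_i$, with $0\le\vartheta_i\le\pi/2$, have supports at mutual distance at least 2. For $L\ge1/g$,*
$$\hat H\ge\sum_i\Big\{H_{\chi_i}(c^{(i)})-E_{\chi_i}-C_0\sum_x\big[(\vartheta_i(x+1)-\vartheta_i(x))^2+g\chi_i(x)^2\big]\Big\},$$
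*where $H_\chi(c)$ is $H_\chi$ written with fermion operators and boundary condition $a$.*

*Proof.* With $\Psi=(c,c^\dagger)$, a Bogoliubov–de Gennes matrix $A$ defines the operator $q(A)=\frac12\Psi^\dagger A\Psi$, whose lowest eigenvalue is $-\frac14{\rm tr}|A|$. Thus $\hat H=q({\sf h})+\frac14{\rm tr}|{\sf h}|$, where ${\sf h}$ acts trivially on the replica index.

Let $M(x)$ be real symmetric matrices in replica space. Splitting ${\sf h}$ into positive and negative parts gives ${\rm tr}|M{\sf h}M|\le{\rm tr}\,M|{\sf h}|M$. Hence
$$\hat H_M:=q(M{\sf h}M)+\tfrac14{\rm tr}\,M|{\sf h}|M\ge0.\tag{5}$$

Let $P_i$ project onto $u_i$. Take $M_i=\chi_iP_i$ and $M_0=1-\sum_i(1-\cos\vartheta_i)P_i$. For $|x-y|\le1$,
$$\sum_{i\ge0}M_i(x)M_i(y)=1-\sum_{i\ge1}\big[1-\cos(\vartheta_i(x)-\vartheta_i(y))\big]P_i .$$
Each $P_i$ has rank one. So $\hat H-\sum_{i\ge0}\hat H_{M_i}$ is bounded in norm by the gradient term in the lemma, independently of $n$. We drop $\hat H_{M_0}$ using (5).

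By translation invariance, $\hat H_{M_i}$ equals $H_{\chi_i}(c^{(i)})-(E_F^a/L)\sum\chi_i^2$ plus pair terms of norm at most $g\sum\chi_i^2$.

Finally, apply (5) to one copy at $g=0$, with $M=\chi_i$ and the boundary condition matching the parity of the bosonic ground state. Changing $g$ and the boundary condition changes the energy per site by at most $C_0(g+1/L)$. Thus $E_{\chi_i}\ge(E_F^a/L-C_0g)\sum\chi_i^2$, which completes the proof. ∎

## V. EXPANSION IN DEFECT LINES

### A. Contours

We choose constants in the following order.

1. $\Lambda$ is a large absolute number.
2. $\lambda>0$ satisfies $e^\lambda\le2$ and $\lambda+2(e^\lambda-1)\le c/2$.
3. $\tau=\Lambda/\lambda$.
4. $\ell\ge\max(\tau,w)$ satisfies $W_j\ge\tau(1+16e^{4\Lambda}\tau)$ for all $j\ge\ell$.
5. $g_1=e^{-2\Lambda}/(\ell\tau)$.

None of these depends on $g$. We take $g\le e^{-\Lambda}g_1$.

Divide the ring into columns of between $\ell$ and $2\ell$ sites, and time into slabs of duration $\tau$, with $\beta/\tau$ odd. A *block* is a column within a slab. Its *window* consists of the five blocks of that slab centered on it. Two blocks are *adjacent* if they are at most nine columns and one slab apart.

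We allow two kinds of *source*. The first is a time-zero observable that is a product of factors $n_x$ and $1-n_x$. Its source blocks are those containing these sites. The second is a pair of prescribed end configurations $m,m'$. Its source blocks are all those of the first and last slabs.

The *contours* of a history are the connected components of the set formed by the source blocks and the blocks met by $\Gamma$. Contours without source blocks are *ordinary*. Two contours are *compatible* if they have no equal or adjacent blocks. A contour $X$ has $|X|$ blocks, and $R(X)$ is the union of their windows.

Fix the history of the occupation numbers. The rules for flips and marks involve only sites within distance 1 of $\Gamma$, so defects in compatible contours can be chosen independently. Let $F_X$ be the total weight of the defects producing $X$, including any source in $X$. Every partition function then has the form
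$$e^{-\beta E_F^a}\sum_{\{X_i\}\ {\rm compatible}}\Big\langle\prod_iF_{X_i}\Big\rangle_F,\tag{6}$$
where $\langle\cdot\rangle_F$ is the time-ordered average in $\Omega_a$.

### B. Operator form of a contour

To use Wick's theorem we express $F_X$ in fermion fields. Give $X$ an auxiliary *register* that stores a marked configuration on the sites of $R(X)$ in the current slab. Let $\tilde n_x$ be the stored occupation.

When a site enters $R(X)$, apply the isometry $(1-n_x)\otimes|0\rangle+n_x\otimes|\circ\rangle$. When it leaves, apply the adjoint. During a slab, add to $H_F$ the operator
$$D_X=\sum_f f\otimes(T_f-1)+1\otimes(\hat V-t_{ex}\hat T)+U\sum_{x\in R(X)}(n_x-\tilde n_x)^2.\tag{7}$$
Here $f$ runs over the hopping and pair monomials of $H_F$, with their coefficients, on bonds meeting $R(X)$. The operator $T_f$ is the sum of the register moves with the same change of occupation. On a boundary bond it changes only the inner site, by $0\leftrightarrow\circ$. The register operators $\hat V$ and $\hat T$ are the repulsion and the sum of flips. Register moves carry their signs $b$, and marks and flip segments are confined to $X$.

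A time-zero source is read from the register. For an end source, the register is set to $m$, and the fermion state with occupations $n$ is produced by $|n\rangle\langle\Omega_a|$. This operator is a polynomial in the fields with definite parity. The final time is treated in the same way.

Expand in $D_X$, and keep the register histories whose defects, together with the source blocks, occupy exactly $X$. This gives $F_X$ as an absolutely convergent series of time-ordered fermion monomials.

The last term of (7) vanishes in (6), where $n_x=\tilde n_x$ throughout. We include it because differentiating the series will destroy this equality. The constant $U$ is fixed below, independently of $g$.

### C. Truncated averages

Let $\bar{\cal C}(B,B')$ be the supremum of the moduli of the contractions between the windows of $B$ and $B'$, each enlarged by one site.

**Lemma 3.** *For compatible contours and large $L$, the truncated average satisfies*
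$$|\langle F_{X_1};\dots;F_{X_n}\rangle_F|\le\prod_iz(X_i)\sum_{\cal T}\ \sum_{\rm endpoints}\ \prod_{\rm lines}C\,\bar{\cal C}(B,B')\prod_Bd_B!\,.\tag{8}$$
*Here ${\cal T}$ runs over trees on $\{1,\dots,n\}$. Each line $ij$ has endpoints $B\in X_i$ and $B'\in X_j$, and $d_B$ counts the endpoints at $B$.*

*With $\kappa=\Lambda/6-C_0$, an ordinary contour has $z(X)=Cg^2e^{-\kappa|X|}$. A source contour has $z(X)=C'e^{-\kappa|X|}$, where $C'=C_L$ for end sources. For time-zero sources $C'$ is a constant $C$ that also depends on the number of source blocks, and the part of $F_X$ with $\Gamma\ne\emptyset$ has an extra factor $g^2$.*

*Proof.*

**Step 1: an action for each contour.** To a register history assign the number
$${\cal A}=\int\Big(\lambda k+\sum_{B\subset R(X)}\Pi_B\Big)dt+\lambda N_h+\Lambda N_e+N_p\ln(g_1/g).$$
Here $k$ is the number of marks and $\Pi_B$ indicates that block $B$ is currently empty. The number $N_h$ counts hops of marked steps, $N_e$ counts changes of the $\Pi_B$ within slabs, and $N_p$ counts pair events and lone flips.

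If $\Gamma$ meets a block in column $j$, its window contributes at least $\Lambda$ to ${\cal A}$. There are two cases.

Suppose a flip segment meets the block. Then either the flip occurs on a bond meeting column $j-1$ or $j$, or column $j-1$ is empty at that time. In the latter event the column stays empty throughout the slab, or its $\Pi_B$ changes. Each possibility contributes at least $\Lambda$.

Suppose instead that a marked step meets the block, and follow it forwards and backwards within the slab. It may stay marked in columns $j-1,j,j+1$ throughout, contributing $\lambda\tau$. It may leave these columns while marked, contributing at least $\lambda\ell$. Otherwise it meets a flip segment there, and the first case applies inside the window.

Each contribution belongs to at most six windows. If $\Gamma$ meets exactly the set of blocks $Y_0$, then ${\cal A}\ge{\cal A}_0:=\Lambda|Y_0|/6$.

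Without end sources, marks must be both created and removed, so their presence implies $N_p\ge2$. We may then add $2[\ln(g_1/g)-\Lambda]$ to ${\cal A}_0$, which puts a factor $Cg^2$ into $e^{-{\cal A}_0}$. A nonempty $\Gamma$ without marks winds around the ring. This requires $|X|\ge L/2\ell$, and for such contours $e^{-|X|}\le g^2$ supplies the same factor.

**Step 2: removing the constraints.** Choose a smooth $\varphi$ equal to 1 on $[0,\infty)$ and to 0 on $(-\infty,-1]$. Then $\varphi(x)=\int\hat\varphi(y)e^{(1+iy)x}dy$ with $\hat\varphi$ integrable.

Insert $\varphi({\cal A}-{\cal A}_0)=1$. Then use inclusion–exclusion to replace "$\Gamma$ meets exactly $Y_0$" by the conditions "$\Gamma\subset Y$" with $Y\subset Y_0$. This expresses each contribution to $F_X$ as a superposition, with total coefficient at most $C_02^{|X|}e^{-{\cal A}_0}$, of ordinary time-ordered exponentials. Their generators $\tilde D_X$ are (7), with defects confined to $Y$ and histories weighted by $e^{(1+iy){\cal A}}$. At slab boundaries the confinement is a projection on the register.

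**Step 3: a lower bound on the generator.** Let contour $i$ act on the field $c^{(i)}$ of Sec. IV B. We claim that in every slab
$${\rm Re}\Big[\hat H+\sum_i\tilde D_{X_i}(c^{(i)})\Big]\ge-\frac{C_0}{\tau}\times(\text{number of contour blocks in the slab}),\tag{9}$$
where Re denotes the Hermitian part.

Take $\vartheta_i=\pi/2$ within three columns of the blocks of $X_i$ in that slab, and let it fall linearly to zero over $\ell$ sites. Compatibility separates the supports, and the error in Lemma 2 is at most $C_0/\tau$ per block. It remains to bound ${\rm Re}[H_\chi(c)-E_\chi+\tilde D_X]$ for one contour.

The pair and flip terms on each bond are sums of boundedly many partial isometries, with coefficients of modulus at most $g_1e^{2\Lambda}=1/(\ell\tau)$. Dropping them costs $C_0/\tau$ per block. The remaining operator conserves $k$ and each $n_x-\tilde n_x$.

First suppose $n_x=\tilde n_x$ everywhere. Basis states are then marked configurations. Replacing a unit vector $\phi$ by its entrywise modulus, and each off-diagonal entry by minus its modulus, can only lower the real part of the quadratic form. This removes all fermionic signs and phases. The form is at least that of $H^V_\chi-E_\chi$ minus
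$$[\lambda+2(e^\lambda-1)]k+\sum_B\big(\|\Pi_B\phi\|^2+8e^{2\Lambda}\|\Pi_B\phi\|\big).$$
The last term bounds the hops on the two end bonds of $B$ that change $\Pi_B$. It is at most $1/\tau+16e^{4\Lambda}\tau\|\Pi_B\phi\|^2$. On the other hand, Lemma 1 and (4), taken with weights $1/2$ and $1/\tau$, give
$$H^V_\chi-E_\chi\ge\frac c2k+\frac1\tau\sum_B(W_{|B|}\Pi_B-2),$$
where $|B|$ is the width of the block. With our choice of constants, the total is at least $-3/\tau$ per block of $R(X)$.

Now suppose $n_x\ne\tilde n_x$ at some sites. No hop can involve such a site. Overwrite the register there with the fermion occupation, unmarked. This identifies the sector with a subspace of the one just treated. For each overwritten site, only boundedly many terms of the lower bound change: the neighboring repulsions, the mark count, one $\Pi_B$, and the hops on the two end bonds of that block. Their norms are bounded in terms of $V$ and $\Lambda$. A large $U(V,\Lambda)$ compensates for them. This proves (9).

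**Step 4: the tree formula.** By Wick's theorem, the average of a monomial is a Pfaffian. Multiply the contractions between contours $i$ and $j$ by $s_{ij}$, and call the resulting average $\Phi(s)$. The Brydges–Kennedy–Abdesselam–Rivasseau formula [12] gives the truncated average as
$$\sum_{\cal T}\int_{[0,1]^{n-1}}d{\bf v}\,\Big(\prod_{ij\in{\cal T}}\partial_{s_{ij}}\Big)\Phi\big(s^{\cal T}({\bf v})\big).$$
Here $s^{\cal T}_{ij}$ is the smallest parameter on the tree path from $i$ to $j$. With unit diagonal, this matrix is positive semidefinite. Write it as $u_i\cdot u_j$. Then $\Phi$ is the average in the ground state of $\hat H$, with contour $i$ acting on $c^{(i)}$.

Each derivative deletes one field from each of two contours and multiplies by their contraction. Fix the factors from which fields are deleted, and their times. All other factors, apart from end sources, are even and do not affect the signs. They sum back to exponentials between the fixed times.

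By (9), the norms of these exponentials have product at most $e^{C_0\sum|X_i|}$. The untouched maps at slab boundaries have norm at most 1. Each factor with deleted fields has norm at most $C$, uniformly in $y$, since the terms proportional to $y$ contain no fermion fields.

Assign each factor to one block of its contour whose window meets it. The sums over its position and time then cost a constant. A factor contains only two fields, so the $d_B$ lines ending at $B$ can be grouped into common factors in at most $d_B!$ ways. End sources contain a number of fields bounded in terms of $L$, and cost $C_L$. Combining these bounds with Step 2 gives (8). ∎

### D. Convergence

A *polymer* ${\cal P}$ is a nonempty set of compatible contours. Its activity $\zeta({\cal P})$ is their truncated average. Expanding (6) in truncated averages gives a gas of polymers in which all contours must be mutually compatible.

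Let $|{\cal P}|$ be the number of blocks, $t({\cal P})$ the extent in time, and $x({\cal P})$ the length of the shortest arc covering the polymer. Put
$$\nu=(1-\eta/2)\Delta,\qquad \omega({\cal P})=3|{\cal P}|+\nu\,t({\cal P})+\tfrac12\alpha\Delta\,x({\cal P}).$$
By (3),
$$\sum_{B'}\bar{\cal C}(B,B')\,e^{\nu|t_B-t_{B'}|+\alpha\Delta|x_B-x_{B'}|/2}\le Cg^{-1}\ln(1/g).\tag{10}$$
For small $g$, the factor $e^{\omega({\cal P})+|{\cal P}|}$ is at most $\prod_ie^{6|X_i|}$ times the exponential weights in (10), one for each tree line.

Three counting bounds control the sum of (8).

- The number of connected sets of $j$ blocks containing a given block is at most $C_0^j$.
- Summing $\prod_Bd_B!$ over the positions of $d$ endpoints in $X$ gives $d!\binom{|X|+d-1}{d}\le d!\,2^{|X|+d}$.
- Cayley's formula gives $\sum_{\cal T}\prod_id_i!\le8^n(n-1)!$, where $d_i$ are the degrees.

Fix $\Lambda$ so that $e^{-\kappa|X|}$ dominates all these exponential factors, with a further $e^{2|X|}$ to spare. Root the tree at a contour containing a given block $B$, divide by the $(n-1)!$ labelings of the other contours, and sum from the leaves. Each contour other than the root contributes $Cg^2$ times (10). For polymers made of $n$ ordinary contours,
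$$\sum_{{\cal P}\ni B}|\zeta({\cal P})|\,e^{\omega({\cal P})+|{\cal P}|}\le Cg^2(C\epsilon_g)^{n-1}.\tag{11}$$
This remains true if any of the $F_X$ are multiplied by $e^{|X|}$.

We now use the Kotecký–Preiss theorem [13]. Suppose that for every ${\cal P}$ the sum of $|\zeta|e^{A+\omega}$ over polymers incompatible with ${\cal P}$ is at most $A({\cal P})$. Then the logarithm of the polymer partition function is an absolutely convergent sum over clusters. Moreover, the clusters incompatible with ${\cal P}$, weighted by $e^{\sum\omega}$, have absolute sum at most $A({\cal P})$. By (11), the hypothesis holds for small $g$ with $A({\cal P})=Cg^2|{\cal P}|$.

In the presence of a source,
$$\frac{Z_{ab}[{\rm source}]}{Z_{ab}}=\sum_{\{{\cal P}_j\}}\ \prod_j\zeta({\cal P}_j)\ \Xi\Big(\bigcup_j{\cal P}_j\Big).\tag{12}$$
The sum runs over compatible polymers that each contain source blocks and together contain all of them. The quantity $-\ln\Xi({\cal P})$ is the sum of the ordinary clusters incompatible with ${\cal P}$, so $|\ln\Xi({\cal P})|\le Cg^2|{\cal P}|$.

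The summation leading to (11) also applies to these polymers, rooted at a source contour. Source contours have fixed locations, so for them the sum (10) is replaced by its largest term. Each source contour therefore contributes a constant, and each ordinary contour contributes $C\epsilon_g$.

## VI. THE PHASE DIAGRAM

### A. The gap

We first show that the four reference partition functions have asymptotically the same energy:
$$\big|\ln|Z_{ab}|-\ln Z_{++}\big|\le\beta\,o(1)\qquad(L\to\infty,\ g\ \text{fixed}).\tag{13}$$

The difference $E_F^+-E_F^-$ is exponentially small in $L$, since both energies are Riemann sums of the same periodic analytic function. Clusters with $\sum|{\cal P}|>\sqrt L$, or with $\sum[t({\cal P})+x({\cal P})]>L/4$, contribute at most $\beta Le^{-\sqrt L}$ for large $L$.

Each remaining cluster lies in an arc shorter than $L/2$. Its defects cross the closing bond an even number of times, so $b$ drops out. Changing the signs of the fields on one side of that bond makes the coefficients of $F_X$ independent of $a$. By (3), the contractions for $a=\pm$ then differ by at most $Ce^{-gL/C}$.

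Interpolate linearly between the two sets of contractions. The interpolated ones belong to a normalized linear combination of two independent fermion fields, so every Pfaffian has modulus at most 1. The coefficients of $F_X$, weighted by $2^{\rm degree}$, have absolute sum at most $e^{C|X|}$. The number of remaining clusters through a given block and their combinatorial coefficients are at most $e^{C\sqrt L\ln L}$. The total difference is thus at most $\beta Le^{C\sqrt L\ln L-gL/C}$, which proves (13).

Now apply (12) to end sources. Either one polymer contains both ends, or two polymers ${\cal P},{\cal P}'$ contain one end each. The weight $e^{\nu t}$ bounds the first contribution by $C_Le^{-\nu\beta}$. In the second,
$$|\Xi({\cal P}\cup{\cal P}')-\Xi({\cal P})\Xi({\cal P}')|\le Ce^{|{\cal P}|+|{\cal P}'|}\,e^{-\nu[\beta-t({\cal P})-t({\cal P}')]},$$
because only clusters incompatible with both polymers contribute to the difference. Incompatible pairs have $t({\cal P})+t({\cal P}')\ge\beta$, so they can be added at a cost $C_Le^{-\nu\beta}$. Hence, for suitable functions $\upsilon,\upsilon'$ depending on $\beta$,
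$$\big|Z_{ab}(m',m)/Z_{ab}-\upsilon'(m')\,\upsilon(m)\big|\le C_Le^{-\nu\beta}.\tag{14}$$

Let $E_0$ be the lowest level of $H$ with $\sum S_x=0$. Its eigenvector $\psi$ is positive and even under inversion, and $Z_{++}\le C_Le^{-\beta E_0}$. We use (2) in three cases.

1. *$\sum S_x=0$ and $\theta=b=+$.* By (14), $e^{-\beta H}$ on this sector is within $C_Le^{-\beta(E_0+\nu)}$ of a matrix of rank one. Its second level is therefore at least $E_0+\nu$.

2. *$\sum S_x=0$ and $\theta b=-$.* Here $N$ is even but $\Omega_-$ is odd. Both end sources are odd in the fields, so a polymer containing only one of them has zero activity. Thus $\upsilon=0$, and by (13) all levels are at least $E_0+\nu-o(1)$.

3. *$\sum S_x\ne0$ and $\theta=b=+$.* The marked steps have total sign $\sum S_x$, and each component of $\Gamma$ conserves its share. A single contour must therefore join the two ends. Again all levels are at least $E_0+\nu-o(1)$.

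These cases cover the whole spectrum of $H$. For small $g$ and large $L$ we have $\nu-o(1)\ge(1-\eta)g\sqrt{4-\mu^2}$. This proves Theorem 1(a).

### B. Absence of flat and reconstructed order

We use the trial states of Horsch and von der Linden [14]. For a real function $O(S)$, the eigenvalue equation for $\psi$ gives
$$\langle O\psi,(H^\theta-E_0)O\psi\rangle=\frac12\sum_{S\ne S'}|H_{SS'}|\,\psi(S)\psi(S')\,[O(S)-\theta_{SS'}O(S')]^2.\tag{15}$$
Here $\theta_{SS'}=\theta$ for hops and pair events on the closing bond, and $\theta_{SS'}=1$ otherwise. If the bracket is bounded, the right side is at most $CL$.

First take $O=\sum_x(-1)^xS_x$ and $\theta=+$. The bracket is at most 4 in modulus, $O\psi$ is odd under inversion, and $\langle O^2\rangle=L^2{\cal N}_L$.

Next take $O=\sum_{r=1}^L(-1)^{n_1+\dots+n_r}$ and $\theta=-$. A hop or pair event on the closing bond reverses all terms but one, and any other move reverses at most one. The bracket is therefore at most 2 in modulus. Now $O\psi$ is even under inversion, and $\langle O^2\rangle=L^2{\cal F}_L$.

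Both trial states fall under case 2 above. Hence $\langle O^2\rangle\le CL/g$, which proves Theorem 1(b).

### C. Height fluctuations

Let $Q_r$ be the total sign of the marked steps in $[1,r]$ at time zero. Summing $(s_{j-1}+s_j)/2$ over the steps in this interval gives
$$|h_r-h_0-Q_r|\le1 .$$

In $Z_{++}$ each contour has total sign zero. It can contribute to $Q_r$ only if it has time-zero marks both inside and outside $[1,r]$. Such a contour has a block in the time-zero slab within distance $18\ell|X|$ of site $0$ or site $r$. Let ${\cal X}$ be the set of contours with this geometric property, and let $M_r=\sum|X|$, summed over those present. Then $|Q_r|\le2\ell M_r$.

To compute $\langle e^{M_r}\rangle$, multiply $F_X$ by $e^{|X|}$ for $X\in{\cal X}$. Only clusters containing such a contour change. Their weight $e^{\sum\omega}$ makes the sum over the position of the time-zero block converge. Thus, uniformly in $r$, $L$ and $\beta$,
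$$\langle e^{|Q_r|/2\ell}\rangle\le\langle e^{M_r}\rangle\le1+Cg^2.\tag{16}$$
Markov's inequality applied to $e^{|Q_r|/2\ell}-1$ proves Theorem 1(c). It also gives ${\rm Prob}(Q_r\ne0)\le Cg^2$.

Parts (b) and (c) imply $L^{-1}\sum_rG_h(r)=\frac12+O(g^2)$ for large $L$. This is the value for a half-filled top layer.

### D. The flat phase and the position of preroughening

Let $\mu\le-2-\delta$, and use the empty state at both ends in time. The step world lines form connected graphs whose vertices are pair events and crossings.

Removing one graph leaves an allowed history and does not increase the repulsion. The expected number of graphs of a given kind is therefore at most the sum of their free weights. These weights are $e^{\mu t}$ for a line of duration $t$, 1 for a hop, and at most $g$ for a vertex.

Choose $\gamma>0$ with $2e^\gamma=2+\delta/2$, and give each hop and vertex an extra factor $e^\gamma$. A line is then a random walk killed at rate at least $\delta/2$.

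Cut a graph through $(x,0)$ at that point, and explore it one open end at a time. A line may reach the site and time of another open end, where the hard core forces it to join. This outcome has total weight at most 1. Otherwise it ends at a new vertex, with total weight at most $Cg$. A graph with $j\ge2$ vertices has at most $2j+1$ lines after the cut. The weighted sum is thus at most $\sum_{j\ge2}(Cg)^j\le Cg^2$.

It follows that a graph of width at least $d$ passes through $(x,0)$ with probability at most $Cg^2e^{-\gamma d}$. Every graph has an even number of steps at time zero. So $h_r-h_0$ can be odd only if some graph has steps both inside and outside $[1,r]$. Summing over $x\in[1,r]$ bounds this probability by $Cg^2$, and proves Theorem 2.

For every $V>0$ and $\delta>0$, the change from flat to DOF behavior therefore occurs within $|\mu+2|<\delta$ once $g$ is small. In the notation of Ref. [2], with step energy $\delta_S$ and kink energy $\delta_K$, the limiting point is
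$$\delta_S/k_BT=2e^{-\delta_K/k_BT}.$$
This is where the free energy of an isolated step vanishes, and it does not involve $V$. The critical ratio of step energy to repulsion found in Ref. [2] thus becomes unbounded as terraces and crossings become rare.

## VII. STEP-STEP CORRELATIONS

Let $A$ be a product of factors $n_x$ and $1-n_x$, and apply (12). The terms containing only source contours without defects sum to $\langle A\rangle_F[1+O(g^2)]$. Every other term has a source contour with defects, which costs $Cg^2$, or an ordinary contour, which costs $C\epsilon_g$. Hence
$$\langle A\rangle=\langle A\rangle_F+O(\epsilon_g).\tag{17}$$
The constant depends on the number of factors, but not on their positions.

In momentum space, the equal-time contractions differ from their $g=0$ values by at most $C\min(1,g/|\xi|)$, whose integral is $O(\epsilon_g)$. To this accuracy $\langle A\rangle_F$ is the Fermi-sea average, with kernel
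$${\sf K}_{xy}=\frac{\sin\pi\rho(x-y)}{\pi(x-y)} .$$

The sign changes from one step to the next exactly when the second step is unmarked. Consequently
$$G_s(r)=\langle n_0n_r(-1)^{Q_r}\rangle .$$
By (16), this differs from $\langle n_0n_r\rangle$ by $O(g^2)$. By (17), $\langle n_0n_r\rangle=\rho^2-{\sf K}_{0r}^2+O(\epsilon_g)$, uniformly for $1\le r\le L/2$. This proves Theorem 1(d).

The terrace width distributions follow in the same way. As in Ref. [2], let $P^{\uparrow\sigma}(r)$ be the probability of an up step at 0, a step $\sigma$ at $r$ and none between, divided by the squared density of one species. A terrace bounded by like steps forces $Q_r\ne0$. Using inversion symmetry and (17), we obtain for each fixed $r$
$$P^{\uparrow\uparrow}(r)\le Cg^2,\qquad P^{\uparrow\downarrow}(r)=\frac{2(-1)^{r-1}}{\rho^2}\det\big[{\sf K}_{xy}-\delta_{xy}{\bf 1}(0<x<r)\big]_{x,y=0}^r+O(\epsilon_g).\tag{18}$$
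The limit is the free-fermion terrace law known from vicinal surfaces [15]. Equation (18) concerns fixed widths and small $g$. It does not conflict with the exponential decay reported in Ref. [2] at $g=1$.

## VIII. SUMMARY AND CONCLUSIONS

We have studied the step model with on-site exclusion and nearest-neighbor repulsion of like steps, when terrace creation and step crossing are rare. The results are as follows.

1. Any positive repulsion produces a DOF phase, with no attraction between opposite steps. All four criteria of Ref. [2] hold, and the transfer operator has a gap. In spin language, this is an analytic proof of a Haldane phase in a translation-invariant spin-1 chain with nonnegative path weights.

2. As $g\to0$ the phase covers the whole interval $|\mu|<2t^\parallel$, and preroughening moves to $\mu=-2t^\parallel$. It occurs for every ratio of step energy to repulsion, once $g$ is small enough.

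3. The string correlation and the terrace widths are those of one species of free fermions, with errors of order at most $g\ln(1/g)$.

The threshold $g_0$ supplied by the proof is very small, and the proof does not reach the value $g=1$ studied numerically in Ref. [2]. We have only a lower bound on the gap, and we have not determined the critical behavior inside the window around $\mu=-2t^\parallel$. Finite on-site repulsion and long-range elastic interactions are not treated.
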